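# Rigidity, classification and automorphism groups of $\mathbb Z_p\mathbb Z_{p^2}\cdots\mathbb Z_{p^s}$-linear Hadamard codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krotov and Villanueva classified the $\mathbb Z_2\mathbb Z_4$-linear Hadamard codes and found their automorphism groups. We treat all generalized Hadamard codes that are Gray images of additive codes over any mixture of alphabets $\mathbb Z_{p^k}$. Suppose the additive group has at least three cyclic summands of maximal order $p^s$, with $s\ge2$ and $p^s\ge8$. We determine all equivalences between such codes, and their automorphism groups. This hypothesis covers almost all equivalence classes. We also count the classes. For example, there are $2^{n/4-t^2/3+O(t)}$ inequivalent $\mathbb Z_8$-linear Hadamard codes of length $n=2^t$, whereas the list previously regarded as complete has $O(t^2)$ members.

## 1. Introduction

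Let $p$ be a prime. Write $u\in\mathbb Z_{p^k}$ in digits as $u=\sum u_ip^i$. Let $G_k$ be the set of the $p^{k-1}$ functions
$$\gamma:\mathbb Z_{p^k}\to\mathbb F_p,\qquad \gamma(u)=u_{k-1}+\sum_{i<k-1}c_iu_i\qquad(c_i\in\mathbb F_p).$$
The Gray map, due to Carlet [2] for $p=2$, is $u\mapsto(\gamma(u))_{\gamma\in G_k}$.

A code $C\subseteq\mathbb F_p^n$ is *generalized Hadamard* if $|C|=pn$, $C+\mathbf 1=C$, and each difference of two codewords is constant or takes every value $n/p$ times. We call it a *Gray–Hadamard code* if it is also the Gray image of a subgroup of some $\prod_i\mathbb Z_{p^{k_i}}$. It is *$\mathbb Z_{p^s}$-linear* if all $k_i=s$. An *equivalence* is a coordinate permutation followed by a translation. The group of coordinate permutations preserving $C$ is $\operatorname{PAut}(C)$.

**Previous results.**

- Krotov and Villanueva [1] showed that every $\mathbb Z_4$-linear Hadamard code is equivalent to a $\mathbb Z_2\mathbb Z_4$-linear one with binary coordinates, so there are $\lfloor t/2\rfloor$ classes of length $2^t$. They also found the automorphism groups.
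- The *standard* $\mathbb Z_{p^s}$-linear codes $H_p^{t_1,\dots,t_s}$ and their kernels are described in [4, 5]. Bhunia [6] completed their classification. For $t\ge3$ they form $\mathcal P(t+1)-\mathcal P(t)$ classes of length $p^t$, or one fewer if $p=2$, where $\mathcal P$ is the partition function.
- Bhunia also classified a recursively constructed $\mathbb Z_2\mathbb Z_4\mathbb Z_8$-linear family [7], and compared the $\mathbb Z_p\mathbb Z_{p^2}$-linear family with the standard codes [8].

These families contain one code for each type. It is stated in [6, 9] that every $\mathbb Z_{2^s}$-linear Hadamard code is equivalent to a standard one. This is false for every $s\ge3$. The additive code can be made standard by multiplying coordinates by units (see [3] and Proposition 1), but doing so changes the equivalence class of the Gray image. The results of [6, 9] about standard codes are not affected.

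**What is new.** Theorem A extends the equivalence theorem of [1] to every $s$. Theorem B classifies arbitrary Gray–Hadamard codes under the hypothesis in the abstract. Theorem C gives their automorphism groups, which to my knowledge is new even for standard codes. Theorem D counts all Gray–Hadamard codes and shows that Theorem B covers almost all classes. Codes whose group has only one or two summands of maximal order are included in the count but are not classified here.

## 2. Statement of results

Let $A$ be a finite abelian group of exponent $p^s$, and let $z\in A$ have order $p$. Put $G=G_s$ and
$$\rho(A)=\dim_{\mathbb F_p}p^{s-1}A,\qquad X=\{\chi\in\operatorname{Hom}(A,\mathbb Z_{p^s}):\chi(z)=p^{s-1}\}.$$
Call $A$ **large** if $s\ge2$, $p^s\ge8$ and $\rho(A)\ge3$.

The units $a\equiv1\pmod p$ act on $X$ by multiplication. A **frame** $T$ is a set of orbit representatives. The *block* of $\chi$ is the set of functions $G\circ\chi$. The *columns* of $T$ and its code are
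$$F(T)=\bigcup_{\chi\in T}G\circ\chi,\qquad C(T)=\{(f(y))_{f\in F(T)}:y\in A\}.$$
If $\chi$ has order $p^k$, its block consists of the Gray coordinates of one coordinate over $\mathbb Z_{p^k}\cong p^{s-k}\mathbb Z_{p^s}$. By Proposition 1 below, the codes $C(T)$ are exactly the Gray–Hadamard codes.

The standard code $H_p^{t_1,\dots,t_s}$ has $A=\langle e\rangle\oplus B\cong\mathbb Z_{p^s}^{t_1}\oplus\dots\oplus\mathbb Z_p^{t_s}$, with $z=p^{s-1}e$ and $T=\{\chi:\chi(e)=1\}$. Here $\rho(A)=t_1$.

Two frames of $(A,z)$ are **similar** if their members $\chi,\tilde\chi$ in each orbit satisfy $p\chi=p\tilde\chi$.

For $p=2$, $s\ge2$ and $d\in A$ with $2^{s-2}d=z$, put
$$Y(A,d)=\{\chi\in\operatorname{Hom}(A,\mathbb Z_{2^s}):\chi(d)=2\},\qquad F(A,d)=\bigcup_{\chi\in Y(A,d)}G\circ\chi .$$
A frame is **pinned by $d$** if $F(T)=F(A,d)$. Standard binary frames are pinned by $2e$. When $p^s=4$, every frame is pinned by $z$. For odd $p$, no frame is called pinned.

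Let $G^+=\{\gamma\in G:\gamma(-1)=0\}$. For a finite abelian group $R$ with $2^sR=0$, define
$$K_s(R)=\{(\gamma(h(r)))_{r\in R,\ \gamma\in G^+}\ :\ h:R\to\mathbb Z_{2^s}\text{ affine}\}.$$
*Affine* means a homomorphism plus a constant. For $s=2$ this is the model introduced in [1].

**Theorem A.** If $T$ is pinned by $d$, then $C(T)$ is permutation equivalent to $K_s(A/\langle d\rangle)$. In particular, for $s,t_1\ge2$, the standard binary code on $\mathbb Z_{2^s}\oplus B$ is permutation equivalent to a $\mathbb Z_{2^{s-1}}\mathbb Z_{2^s}$-linear code with additive group $\mathbb Z_{2^{s-1}}\oplus\mathbb Z_2\oplus B$.

Now let $L:A\to A'$ be a group isomorphism with $Lz=z'$, and let $v\in A'$. For $\chi'\in X'$ of order $p^k$, let $\chi\in T$ lie in the orbit of $\chi'L$. Consider the condition
$$\begin{cases}(p\chi'L,\ p\chi'(v))=(p\chi,0)&\text{if $p$ is odd},\\ (2\chi'L,\ 4\chi'(v))=(2\chi,0)\ \text{ or }\ (-2\chi,-2^{s-k+2})&\text{if }p=2.\end{cases}\tag{M}$$

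**Theorem B (classification).** Let $T,T'$ be frames of $(A,z),(A',z')$, with $A$ and $A'$ large.

1. Suppose $T'$ is pinned by $d'$. The codes are equivalent if and only if $T$ is pinned by some $d$ with $A/\langle d\rangle\cong A'/\langle d'\rangle$. They are then permutation equivalent.
2. Suppose neither frame is pinned. The codes are equivalent if and only if some $L,v$ satisfy (M) for all $\chi'\in T'$. They are permutation equivalent if and only if $T'L$ is similar to $T$ for some $L$ with $Lz=z'$. For odd $p$, the two notions coincide.

**Theorem C (automorphisms).** Let $A$ be large.

1. If $T$ is pinned by $d$, then $\operatorname{PAut}C(T)\cong Q\rtimes\operatorname{Aut}Q$, where $Q=A/\langle d\rangle$. For a standard binary code, $Q=\mathbb Z_2\oplus B$.
2. Otherwise $\operatorname{PAut}C(T)\cong\{L\in\operatorname{Aut}A: Lz=z,\ TL\text{ is similar to }T\}$. For a standard code with $p$ odd, this is the stabilizer of $pe$, of order $p^{t_1+\dots+t_s}|B|\,|\operatorname{Aut}B|$.

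**Theorem D (enumeration).** Fix $p$ and $s\ge3$, and let $n=p^t\to\infty$. Let $N_s(t)$ be the number of classes of $\mathbb Z_{p^s}$-linear generalized Hadamard codes of length $n$. Let $N(t)$ be the number of classes of all Gray–Hadamard codes of length $n$. Put $\kappa=4$ if $p=2$, and $\kappa=3$ otherwise. Then
$$\log_pN_s(t)=\frac{s-2}{p^{s-1}}\,n-\frac{t^2}{s}+O(t),\qquad \log_pN(t)=\frac n{p^2}-\frac{t^2}{\kappa}+O(t).$$
In each family, the codes whose group is not large account for a proportion at most $p^{-ct^2}$ of the classes, for some constant $c>0$.

## 3. Preliminaries

We use four elementary facts about characters. Write $\bar\chi=\chi\bmod p$, so that $\chi$ is onto exactly when $\bar\chi\ne0$.

**(F1)** Every frame separates the points of $A$. Indeed, differences of members of $X$ give all characters of $A/\langle z\rangle$, and $\chi(z)\neq0$.

**(F2)** For a homomorphism $\psi:A\to\mathbb Z_{p^s}$, the group of periods of $\gamma\circ(\psi+b)$ is $\ker\psi$. This follows from $\gamma(u+p^{s-1})=\gamma(u)+1$. Members of $X$ have the same kernel exactly when they lie in one orbit, so the blocks of a frame are disjoint.

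**(F3)** The reduction $\bar\chi$ is equivalent data to the restriction of $\chi$ to $P=p^{s-1}A$. As $\chi$ runs over $X$, or over $Y(A,d)$, these restrictions are equidistributed. They range over all functionals on $P$ if $z\notin P$, and over those with the prescribed nonzero value at $z$ if $z\in P$. In particular, if $p=2$ and $\rho\ge3$, then for any $\varepsilon$ at least $3/4$ of the members of $Y(A,d)$ have $\bar\chi\notin\{0,\varepsilon\}$.

**(F4)** If $\rho\ge2$, each non-onto $\chi\in X$ equals $\chi_1+\chi_2-\chi_3$ with onto $\chi_i\in X$. Indeed, $z\notin P$ in this case. Choose $\eta_1,\eta_2$ that kill $z$ and have independent reductions, and take $\chi+\eta_1$, $\chi+\eta_2$ and $\chi+\eta_1+\eta_2$.

The next proposition is in the spirit of the descriptions of additive Hadamard and perfect codes in [3, 10].

**Proposition 1.** Up to the order of coordinates, the Gray–Hadamard codes are exactly the codes $C(T)$.

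*Proof.* Let $A\le\prod\mathbb Z_{p^{k_i}}$ have coordinate maps $\xi_i$ and Gray length $n$. We may assume that $A$ contains $z=(p^{k_i-1})_i$, the preimage of $\mathbf 1$. Put $\zeta(x)=\exp(2\pi ix)$. For $u,v\in\mathbb Z_{p^k}$ and $1\le j<p$,
$$\sum_{\gamma\in G_k}\zeta\Big(\frac{j(\gamma(u)-\gamma(v))}p\Big)=\sum_{\substack{a\bmod p^k\\ a\equiv1\ (p)}}\zeta\Big(\frac{ja(u-v)}{p^k}\Big).$$
Both sides equal $p^{k-1}\zeta(jc/p)$ if $u-v=cp^{k-1}$, and both vanish otherwise.

Let $\mathcal M$ be the multiset of the $n$ complex characters $\zeta(a\xi_i/p^{k_i})$. Each has value $\zeta(1/p)$ at $z$. By the identity, the Gray image is generalized Hadamard if and only if $|A|=pn$ and $\sum_{\mu\in\mathcal M}\mu$ vanishes outside $\langle z\rangle$. By linear independence of characters, this says that $\mathcal M$ contains each character with $\mu(z)=\zeta(1/p)$ exactly once. Equivalently, every $\xi_i$ is onto and the maps $p^{s-k_i}\xi_i$ form a frame. Conversely, every frame defines an additive code by (F1). ∎

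Write $\doteq$ for equality of functions, or of sets of functions, up to additive constants. An **isomorphism** from $T$ to $T'$ is a bijection $g:A\to A'$ with $F(T')\circ g\doteq F(T)$. Columns are distinct and vanish at $0$. Hence equivalences $C(T)\to C(T')$ correspond bijectively to isomorphisms, and permutation equivalences to those with $g(0)=0$. Every isomorphism satisfies $g(y+z)=g(y)+z'$.

**Lemma 2.** Let $\theta(u)=au+b$ on $\mathbb Z_{p^k}$, with $a\equiv1\pmod p$. If $\gamma'\circ\theta\doteq\gamma$ for some $\gamma,\gamma'\in G_k$, then in $\mathbb Z_{p^k}$
$$(pa,pb)=(p,0)\quad(p\text{ odd}),\qquad (2a,4b)\in\{(2,0),(-2,-4)\}\quad(p=2).$$
Conversely, these conditions imply $G_k\circ\theta\doteq G_k$.

*Proof.* Assume $k\ge2$, and put $q=p^{k-2}$. The listed maps are composites of $u+p^{k-1}$ and $(1+p^{k-1})u$, together with $u+q$ and $-1-u$ when $p=2$. Each of these adds constants to the digits and a linear combination of lower digits to the top digit. This proves the converse.

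Let $I\subset\mathbb Z_{pq}$ be the interval of length $q$ defined by $u_{k-2}=p-1$. The carry into the top digit gives
$$\gamma(u+q)-\gamma(u)\doteq 1_I(u).\tag{1}$$
Since $aq\equiv q\pmod{pq}$, the hypothesis gives $1_I\circ\theta\doteq1_I$. So $\theta(I)=I$ modulo $pq$, or else $p=2$ and $\theta(I)=I+q$.

If $q=1$, the claim follows. If $q>1$, then $|I\cap(I+a)|=|I\cap(I+1)|=q-1$, which forces $a\equiv\pm1\pmod{pq}$. For odd $p$ we get $a\equiv1$, and then $b\equiv0\pmod{pq}$. For $p=2$ we get $b\equiv0$ or $-1\pmod q$, according to the sign of $a$. ∎

Combining Lemma 2 with (F2) gives the following.

**Corollary 3.** Let $g(y)=Ly+v$ be an affine bijection with $Lz=z'$. Let $\chi'\in X'$, and let $\chi\in T$ lie in the orbit of $\chi'L$. If some $\gamma\circ\chi'\circ g$ is a column of $T$ up to a constant, then (M) holds. Conversely, (M) implies $G\circ\chi'\circ g\doteq G\circ\chi$. In particular, two members $\chi,\tilde\chi$ of one orbit have the same block if and only if $p\chi=p\tilde\chi$.

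## 4. Pinned frames

In this section $p=2$, $2^{s-2}d=z$, $Y=Y(A,d)$ and $Q=A/\langle d\rangle$.

Each orbit of $X$ meets $Y$ in a set $\{\chi,(1+2^{s-1})\chi\}$, whose members have the same block. So frames contained in $Y$ exist and are pinned. By Corollary 3, an onto $\chi\in X$ whose block lies in $F(A,d)$ belongs to $Y$.

The set $Y$ is a coset of $\operatorname{Hom}(Q,\mathbb Z_{2^s})\cong Q$. Hence, for fixed $w\in A$, the values $\chi(w)$ with $\chi\in Y$ are equidistributed on a coset of a subgroup. In particular, an element killed by more than half of $Y$ is zero. By (F3), a frame on a large group is therefore pinned by at most one $d$.

**Proof of Theorem A.** Let $H$ be the group of affine maps $Y\to\mathbb Z_{2^s}$. Its order is $2^s|Q|=2|A|$. The evaluation maps $\hat y:\chi\mapsto\chi(y)$ form a subgroup of index $2$. This subgroup does not contain the constant $-1$, because a constant $\hat y$ has $y\in\langle d\rangle$ and so is even. Thus every $h\in H$ is uniquely of the form $\hat y$ or $-1-\hat y$.

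Complementing digits gives $\gamma(-1-u)=\gamma(u)+\gamma(-1)$. So $\hat y$ and $-1-\hat y$ give the same word $(\gamma(h(\chi)))_{\chi\in Y,\gamma\in G^+}$.

Also $\gamma((1+2^{s-1})u)=\gamma(u)+u_0$, and exactly one of $\gamma$ and $\gamma+u_0$ lies in $G^+$. Hence $(\chi,\gamma)\mapsto\gamma\circ\chi$ maps $Y\times G^+$ onto $F(A,d)$. Both sets have $|A|/2$ elements, so this is a bijection. It identifies $C(T)$ with $K_s(Q)$.

For the standard code, $Q=\mathbb Z_2\oplus B$. The same $Q$ arises from the group $\mathbb Z_{2^{s-1}}\oplus Q$ with $d=(1,0)$. ∎

Let $\varepsilon:A\to\mathbb Z_2$ be a homomorphism with $\varepsilon(d)=0$. Regard its values as the integers $0$ and $1$, and put $\tau=(-1)^\varepsilon$. The **fold** $A^\varepsilon$ is the set $A$ with the operation
$$x*y=\tau(y)x+\tau(x)y-\varepsilon(x)\varepsilon(y)d.$$

**Lemma 4.** The fold is an abelian group killed by $2^s$, and $A^\varepsilon/\langle d\rangle\cong Q$. The map $\chi\mapsto\chi^\varepsilon=\tau\chi-\varepsilon$ is a bijection $Y\to Y(A^\varepsilon,d)$, where the latter is defined with the same $s$. Moreover $F(A^\varepsilon,d)=F(A,d)$.

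*Proof.* Using $\chi(d)=2$, direct substitution gives $\chi^\varepsilon(x*y)=\chi^\varepsilon(x)+\chi^\varepsilon(y)$. So the injection $y\mapsto\tau(y)\hat y-\varepsilon(y)$ identifies $A^\varepsilon$ with a subgroup of $H$. The map $x\mapsto\tau(x)x$ induces the isomorphism with $Q$. Hence $|Y(A^\varepsilon,d)|=|Y|$, and $\chi\mapsto\chi^\varepsilon$ is a bijection. Finally,
$$\gamma\circ\chi^\varepsilon=\gamma\circ\chi+\gamma(-1)\varepsilon=\gamma\circ\big(\chi+2^{s-1}\gamma(-1)\varepsilon\big).\tag{2}$$
This gives $F(A^\varepsilon,d)\subseteq F(A,d)$. Taking $\gamma\in G^+$ gives equality. ∎

**Lemma 5.** Let $g(y)=Ly+v$ be an affine bijection $A\to A'$ with $Lz=z'$, and let $2^{s-2}d'=z'$. Suppose $4\chi(v)\in\{0,-4\}$ for more than half of the $\chi\in Y(A',d')$. Put $d=L^{-1}(d'+4v)$. Then $F(A',d')\circ g\doteq F(A,d)$ and $A/\langle d\rangle\cong A'/\langle d'\rangle$.

*Proof.* The values $4\chi(v)$ are equidistributed on a coset. By hypothesis this coset has at most two elements and is contained in $\{0,-4\}$. By Lemma 2, $G\circ\chi\circ g\doteq G\circ(\pm\chi L)$, with the plus sign when $4\chi(v)=0$ and the minus sign otherwise. In both cases $\pm\chi L(d)=2$. This gives an inclusion of column sets, hence equality by size.

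For any $\chi\in Y(A',d')$, the endomorphism $y\mapsto y+2\chi(y)v$ is the identity modulo $2A'$. It is therefore an automorphism, and it sends $d'$ to $d'+4v$. ∎

## 5. The kernel

A **shift** of $T$ is a permutation $\pi$ of $A$ such that $f\circ\pi\doteq f$ for every column $f$. Shifts correspond to the words of the kernel $\{x:x+C(T)=C(T)\}$. Conjugation by an isomorphism takes shifts to shifts.

Since $G$ spans the digit functions, a shift with $\pi(0)=c$ is characterized by
$$\chi(\pi y)=\chi(y)\oplus\chi(c)\qquad(\chi\in T),\tag{3}$$
where $\oplus$ is digitwise addition without carries. There are two evident kinds:

- *translations* $y\mapsto y+c$, where $pc=0$;
- *reflections* $y\mapsto c-y$, where $p=2$ and $2\chi(c)=-2$ for all $\chi\in T$.

For standard frames, the next lemma is known from [4, 5].

**Lemma 6.** If $s\ge2$, $p^s\ge8$ and $\rho(A)\ge2$, every shift is of one of these two kinds.

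*Proof.* Call $x$ **admissible** if $z\notin\langle x\rangle$. For such $x$, the members of $T$ that kill $x$ form a frame of $A/\langle x\rangle$. So (3) and (F1) give $\pi(y+x)-\pi(y)\in\langle x\rangle$.

Let $\chi_1,\chi_2\in T$ have independent reductions, so that $(\chi_1,\chi_2)$ maps onto $\mathbb Z_{p^s}^2$. Put $\theta_i(u)=u\oplus\chi_i(c)$. If $j\not\equiv1\pmod p$, any $x$ mapping to $(1,j)$ is admissible, because $z$ maps to $p^{s-1}(1,1)$. Therefore
$$\theta_2(v+j)-\theta_2(v)=j\big(\theta_1(u+1)-\theta_1(u)\big)\qquad\text{for all }u,v.\tag{4}$$

If $p$ is odd, take $j=-1$. Then $\theta_1$ is affine, with slope $\equiv1\pmod p$. Since $\gamma\circ\theta_1\doteq\gamma$, Lemma 2 gives $p\chi_1(c)=0$.

If $p=2$, take $u=v=0$ and $j=2^i$ with $1\le i\le s-2$. Then (4) says that digit $i$ of $\chi_2(c)$ equals digit $0$ of $\chi_1(c)$. The same holds with the indices exchanged.

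Suppose $\chi_1(c)$ is odd and $\chi_2(c)$ is even. Then $\chi_2(c)\equiv2\pmod4$. The same argument applies to the member of $T$ in the orbit of $\chi_2+2\chi_1$, yet its value at $c$ is $0$ modulo $4$. This is a contradiction. So the parities agree, and $2\chi_1(c)=2\chi_2(c)\in\{0,-2\}$.

By (F3), any two onto members of $T$ have independent reductions or are both independent of a third. There are thus two cases. If $p\chi(c)=0$ for all onto members, then $pc=0$ by (F4) and (F1). Otherwise $p=2$ and $2\chi(c)=-2$ for all onto members. Then $\chi(c)$ is odd on all of $X$ by (F4), so every member is onto. In both cases (3) identifies $\pi$. ∎

**Example.** The rows $(7,1,1,1,1,1,1,1)$ and $(0,1,2,3,4,5,6,7)$ generate a code over $\mathbb Z_8$ whose Gray image is a Hadamard code of length $32$. Its frame contains $(u,v)\mapsto-u$ and $(u,v)\mapsto u+4v$. These cannot both be $-1$ modulo $4$, so there is no reflection and the kernel has dimension $2$.

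Every standard binary code of length $32$ has kernel dimension at least $3$. Indeed, it is either linear or has at least four translations and the reflection $y\mapsto-e-y$. So this code is not equivalent to any standard code.

## 6. Rigidity

**Theorem 7.** Let $g$ be an isomorphism between frames $T,T'$ on large groups $A,A'$. Then either $g$ is affine, or $p=2$, both frames are pinned, and $g$ is affine as a map from $A$ to a fold of $A'$.

The proof recovers the cosets of cyclic subgroups from the kernels of punctured codes, an idea related to the derived codes of [6]. It then uses the parallelogram argument of affine geometry.

Say that a subgroup $W\le A$ is *respected* if $g$ maps its cosets onto the cosets of a subgroup $W^g\le A'$. The correspondence $W\mapsto W^g$ preserves orders, inclusions and trivial intersections.

If $W$ is respected and $z\notin W$, then $z'\notin W^g$. The members of $T$ that kill $W$ form a frame of $A/W$. By (F2), its columns are exactly the $W$-invariant columns of $T$. Hence $g$ induces an isomorphism of the quotient frames. The quotient of a large group by a cyclic subgroup has the same exponent and has $\rho\ge2$, so Lemma 6 applies to it.

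Call an admissible $x$ *straight* if every subgroup of $\langle x\rangle$ is respected and $\langle x\rangle^g$ is cyclic. The element $0$ is straight.

### Step 1. From $px$ to $x$

Let $x\ne0$ be admissible with $px$ straight, and put $W=\langle px\rangle$. Translation by $x$ is a shift of $A/W$. Applying Lemma 6 to its conjugate gives
$$g(y+x)\equiv\sigma(x)g(y)+c_x\pmod{W^g}\qquad(y\in A).\tag{5}$$
Here $\sigma(x)=1$, or else $p=2$, $\sigma(x)=-1$, and $2\chi'(c_x)=-2$ for every $\chi'\in T'$ that kills $W^g$.

*We claim that $x$ is straight if $\sigma(x)=1$.* By (5), $\langle x\rangle$ is respected, with image $V=\langle c_x\rangle+W^g$. Suppose $V$ is not cyclic. Then $W\ne0$. Put $W_0=pW$, so that $W_0^g=pW^g\subseteq pV$. Then $V/W_0^g\cong\mathbb Z_p^2$, and translation by $c_x$ is a shift of $A'/W_0^g$.

Its pullback is a shift $\pi$ of $A/W_0$ with $\pi(y)\in y+x+W$. This is not a translation, because all elements of $x+W$ have order $p^2$ modulo $W_0$. It is not a reflection, because that would force $2A\subseteq W$. This contradicts Lemma 6.

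For odd $p$, induction on the order now shows that all admissible elements are straight.

### Step 2. If $p=2$ and $x\in2A$ in Step 1, then $\sigma(x)=1$

Suppose $\sigma(x)=-1$, and work in the two quotient frames. The target frame is pinned by $-2c_x$. Choose a member $\chi_0$ of it. Since $\gamma\circ\chi'+\bar\chi_0=\gamma\circ(\chi'+2^{s'-1}\chi_0)$, adding $\bar\chi_0$ permutes the target columns. The reflection changes $\bar\chi_0$ by $1$.

Put $\nu=\bar\chi_0\circ g$. Then adding $\nu$ permutes the source columns up to constants, and $\nu(y+x)=\nu(y)+1$.

Write $x=2x_1$. Let $f=\gamma\circ\chi$ be any source column with $\chi(x)\ne0$. The column $\tilde\gamma\circ\tilde\chi\doteq f+\nu$ is invariant under $x$, so $2\tilde\chi(x_1)=0$. Its difference in direction $x_1$ is therefore constant. Since $\chi(x_1)=\pm2^{s-2}$, formula (1) gives
$$\nu(y+x_1)-\nu(y)\doteq f(y+x_1)-f(y)\doteq\text{the top digit of }2\chi(y).$$

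By (F2), the subgroup $N=\ker2\chi$ is the same for all $\chi$ with $\chi(z)\neq0$ and $\chi(x)\ne0$. This set of characters is nonempty and is closed under adding $2\eta$, for any character $\eta$. Thus $4\eta(N)=0$ for all $\eta$, so $4N=0$. Hence $4(A/W)$ is an image of the cyclic group $(A/W)/N$. This contradicts $s\ge3$ and $\rho(A/W)\ge2$.

By induction, all admissible elements of $2A$ are straight. So $\sigma(x)$ is defined for every admissible $x\ne0$.

### Step 3. The map $g$ is affine on the cosets of a subgroup of index at most 2

Put $\Delta_a(y)=g(y+a)-g(y)$. Let $a$ be straight, and let $x\neq0$ be admissible with $\langle a\rangle\cap\langle x\rangle=0$. By (5), $\Delta_a(y+x)-\sigma(x)\Delta_a(y)$ lies in $\langle a\rangle^g\cap\langle px\rangle^g=0$. So
$$\Delta_a(y+x)=\sigma(x)\Delta_a(y).\tag{6}$$

In a vector space of dimension at least $3$, the complement of three one-dimensional subspaces spans. Consequently:

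$(*)$ For any $a,b\in A$, the elements $x$ with $p^{s-1}x\notin\langle z\rangle\cup\langle a\rangle\cup\langle b\rangle$ generate $A$. They are admissible, and $\langle x\rangle$ meets $\langle a\rangle$ and $\langle b\rangle$ trivially.

For odd $p$, put $\sigma\equiv1$. For $p=2$, take an admissible $a\in2A$ of order $2^{s-1}$. Since $\langle 2a\rangle$ is respected, $\Delta_a(0)$ generates $\langle a\rangle^g$. In particular $\Delta_a(0)\ne-\Delta_a(0)$. By (6) and $(*)$, we have $\Delta_a(y)=\sigma_a(y)\Delta_a(0)$ for a homomorphism $\sigma_a:A\to\{\pm1\}$. It agrees with $\sigma$ at every admissible $x\neq0$ with $\langle x\rangle\cap\langle a\rangle=0$.

By $(*)$, all the $\sigma_a$ coincide. Every admissible $x$ satisfies $\langle x\rangle\cap\langle a\rangle=0$ for some such $a$. So $\sigma$ extends to a homomorphism on $A$. Since $\Delta_a(z)=\Delta_a(0)$, we have $\sigma(z)=1$.

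For any $p$, put $A_+=\ker\sigma$. Each admissible $a\in A_+$ is straight by Step 1, so (6) and $(*)$ give $\Delta_a(y)=\sigma(y)\Delta_a(0)$. The elements of $A_+$ with this property form a subgroup. The admissible elements of $A_+$ generate $A_+$, because $p^{s-1}A_+$ has dimension at least $2$ and is spanned by its elements outside $\langle z\rangle$. Therefore
$$g(y+a)=g(y)+\sigma(y)La\qquad(y\in A,\ a\in A_+),\tag{7}$$
where $L:A_+\to A'$ is an injective homomorphism with $Lz=z'$.

If $\sigma$ is trivial, $g$ is affine. From now on assume that $g$ is not affine. Then $p=2$ and $A_-=A\setminus A_+$ is nonempty.

### Step 4. The onto members of $T'$ lie in some $Y(A',d')$

The subgroup $A'_+=L(A_+)$ has index $2$. Let $\varepsilon$ be the indicator of its other coset $A'_-$. Subgroups of index $2$ in large groups have full exponent, so $s=s'$.

For $x\in A_-$, put $c_x=g(x)+g(0)$, which is consistent with (5). These elements run over $A'_-$. By (7), the element
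$$d'=-2c_x-L(2x)\in A'_+$$
does not depend on $x\in A_-$.

Let $x\in A_-$ be admissible. By Step 1, every $\chi'\in T'$ that kills $L(2x)$ has $\chi'(d')=2$. By (F1) in the quotient, $2^{s-2}d'-z'\in\langle L(2x)\rangle$. The set $2^{s-1}A_-$ has at least four elements, so there are two such $x$ whose cyclic subgroups meet trivially. Hence $2^{s-2}d'=z'$.

Now let $\chi'\in T'$ be onto. Then $\chi'(d')$ is twice an odd residue, and $\chi'(A'_-)$ contains all odd residues. Choose $x\in A_-$ with $2\chi'(c_x)=-\chi'(d')$. Then $\chi'(L(2x))=0$, so $z\notin\langle2x\rangle$. Also $x\ne z$, so $x$ is admissible. Therefore $\chi'(d')=2$.

### Step 5. The map $g$ is affine into the fold $A^*=(A')^\varepsilon$ defined by $d'$

Let $\chi\in Y(A',d')$, $h=\chi^\varepsilon\circ g$ and $\tau_0=\tau(g(0))$. Note that $\tau(g(y))=\tau_0\sigma(y)$. For $a\in A_+$, equation (7) gives $h(y+a)=h(y)+\tau_0\chi(La)$. For $x\in A_-$, we have $h(x)-h(0)=-\tau_0(\chi(c_x)+1)$, so
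$$2(h(x)-h(0))=-\tau_0\chi(2c_x+d')=\tau_0\chi(L(2x))=h(2x)-h(0).$$
These identities say that $h$ is affine. The homomorphisms $\chi^\varepsilon$ separate the points of $A^*$. Hence $g(y)=M(y)*v$, where $M:A\to A^*$ is a group isomorphism with $Mz=z'$.

### Step 6. Both frames are pinned

Let $\lambda=\chi^\varepsilon\in Y(A^*,d')$ satisfy $\bar\lambda\ne\varepsilon$. Then $\bar\chi=\bar\lambda+\varepsilon\ne0$. By (2) and Step 4, every $\gamma\circ\lambda$ is a column of $T'$. Hence, up to constants, $G\circ\lambda\circ g$ is the block of the member $\chi_\lambda\in T$ in the orbit of $\lambda M$.

If also $\bar\lambda\neq0$, Corollary 3 gives $4\lambda(v)\in\{0,-4\}$. By (F3), this covers at least $3/4$ of $Y(A^*,d')$. Lemma 5 therefore gives an element $d_1$ with $F(A^*,d')\circ g\doteq F(A,d_1)$.

So the block of $\chi_\lambda$ lies in $F(A,d_1)$ whenever $\bar\lambda\ne\varepsilon$. This includes the blocks of all non-onto members of $T$. It also shows that $\chi_\lambda(d_1)=2$ when $\bar\lambda\notin\{0,\varepsilon\}$.

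Step 4, applied to $g^{-1}$, gives $d\in A$ with $\chi(d)=2$ for all onto $\chi\in T$. Thus $\lambda M(d-d_1)=0$ for at least $3/4$ of the $\lambda$, and so $d=d_1$. All blocks of $T$ now lie in $F(A,d)$, so $F(T)=F(A,d)$. It follows that $F(T')=F(A^*,d')=F(A',d')$. This proves Theorem 7. ∎

## 7. Proofs of Theorems B and C

**Pinned frames.** Let $T'$ be pinned by $d'$, and let $g$ be an isomorphism from $T$ to $T'$. By Theorem 7 and the uniqueness of $d'$, the map $g$ is affine into a fold $A^*=(A')^\varepsilon$, where $\varepsilon=0$ is allowed. By Lemma 4, $F(T')=F(A^*,d')$. Corollary 3, applied to the onto members of $Y(A^*,d')$, gives the hypothesis of Lemma 5. So $T$ is pinned by an element $d$ with
$$A/\langle d\rangle\cong A^*/\langle d'\rangle\cong A'/\langle d'\rangle.$$
Conversely, isomorphic quotients have the same exponent, so $s=s'$ and Theorem A applies. This proves B(1).

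For C(1), index the coordinates by $Y\times G^+$ as in Section 4. The affine permutations of $Y$ form a group isomorphic to $Q\rtimes\operatorname{Aut}Q$. They act faithfully on the coordinates and preserve the code.

Conversely, let $g$ be an automorphism with $g(0)=0$. As just shown, $g$ is a group isomorphism $A\to A^\varepsilon$ for some $\varepsilon$. Lemma 5 and the uniqueness of $d$ give $g(d)=d$. So $\alpha(\chi)=\chi^\varepsilon\circ g$ is a permutation of $Y$. It is affine, because $(\chi_1-\chi_2+\chi_3)^\varepsilon=\chi_1^\varepsilon-\chi_2^\varepsilon+\chi_3^\varepsilon$. For $\gamma\in G^+$, equation (2) gives $\gamma\circ\chi\circ g=\gamma\circ\alpha(\chi)$. Hence the coordinate permutation is induced by $\alpha$. This proves C(1).

**Other frames.** By Theorem 7, all isomorphisms are affine. Corollary 3 then gives B(2) and the first assertion of C(2).

For a standard frame with $p$ odd, $TL$ is similar to $T$ exactly when $p\chi(Le)=p$ for all $\chi\in T$. By (F1), this means $L(pe)=pe$. The possible values of $Le$ are the $p^{t_1+\dots+t_s}$ elements $e+w$ with $pw=0$. Each generates a complement of $B$, so each occurs. The stabilizer of $e$ has order $|\operatorname{Hom}(B,\langle e\rangle)|\,|\operatorname{Aut}B|=|B|\,|\operatorname{Aut}B|$. ∎

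## 8. Proof of Theorem D

An orbit of characters of order $p^k$ has $p^{k-1}$ members. By Corollary 3, they give $p^{\max(k-2,0)}$ different blocks. So the pair $(A,z)$ has exactly $p^E$ different column sets, where
$$E=\sum_{\chi\in X}\omega(\log_p\operatorname{ord}\chi),\qquad \omega(k)=\frac{\max(k-2,0)}{p^{k-1}},\qquad |X|=n.$$
We have $\omega(k)\le p^{-2}$, with equality exactly for $3\le k\le\kappa$, and $\omega$ decreases for $k\ge\kappa$. The codes are $\mathbb Z_{p^s}$-linear exactly when $z\in p^{s-1}A$, and then $E=\omega(s)n$. Up to isomorphism there are only $p^{O(t)}$ pairs $(A,z)$ with $|A|=p^{t+1}$.

Suppose an abelian group $R$ of exponent at most $p^k$ has $r_i$ cyclic summands of order at least $p^i$. Then $|\operatorname{End}R|=p^{\sum r_i^2}$. The standard formula for $|\operatorname{Aut}R|$ (see [11]) gives
$$4^{-k}p^{\sum r_i^2}\le|\operatorname{Aut}R|\le p^{\sum r_i^2}.\tag{8}$$

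**Lower bounds.** Take $A$ of exponent $p^s$ with $r_1,\dots,r_s$ differing by at most $1$, and take $z\in p^{s-1}A$. For large $t$, the group $A$ is large and $\log_p|\operatorname{Aut}A|=t^2/s+O(t)$. At most $|A|$ column sets are pinned. By Theorem 7, each equivalence class contains at most $|A|\,|\operatorname{Aut}A|$ of the others. So
$$N_s(t)\ge\frac{p^{\omega(s)n}-|A|}{|A|\,|\operatorname{Aut}A|}.$$
Together with $N(t)\ge N_\kappa(t)$, this gives both lower bounds.

**Upper bounds.** For $N(t)$, first discard two kinds of pairs.

- If the exponent exceeds $p^\kappa$, then at least half of $X$ has maximal order, by (F3). So $E\le n/p^2-cn$ for some $c>0$.
- Suppose the exponent is at most $p^\kappa$ and $X$ has a member of order at most $p^2$. Adding characters of order at most $p$ that kill $z$ gives at least $n^{1/4}/p$ such members. So $E\le n/p^2-cn^{1/4}$.

Both contributions are negligible, including for the last assertion of the theorem.

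Write $A=\langle e\rangle\oplus B$ with $z=p^{\ell-1}e$. This is possible by choosing $\ell$ maximal. In all remaining cases, for either count, we have $\ell=s\ge3$ or $(p,\ell,s)=(2,3,4)$.

Each orbit of $X$ has a member with $\chi(e)=p^{s-\ell}$. So the orbits correspond to the characters $\lambda$ of $B$, with $\lambda$ and $9\lambda$ identified in the second case.

The group $\operatorname{Aut}B$ acts on the column sets and preserves their equivalence classes. Let $\alpha\in\operatorname{Aut}B$ differ from the identity and, in the second case, from multiplication by $9$. The $\lambda$ whose orbits $\alpha$ fixes lie in a union of at most two proper subgroups. They form at most $3/4$ of all $\lambda$, so $\alpha$ moves at least $|B|/8$ orbits. Each orbit offers at least $p$ blocks. Hence $\alpha$ fixes at most $p^{E-|B|/16}$ column sets.

By Burnside's lemma, the pair $(A,z)$ contributes at most
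$$p^E\Big(\frac2{|\operatorname{Aut}B|}+p^{-|B|/16}\Big)$$
classes. Here $|B|\ge n/p^s$. By (8) and Cauchy–Schwarz, $\log_p|\operatorname{Aut}B|\ge t^2/s-O(t)$. Summing over the pairs gives both upper bounds.

If $A$ is not large, then $r_s(B)\le2$, and the estimate improves to $t^2/(s-1)-O(t)$. Comparing with the lower bounds proves the last assertion. ∎

## 9. Two remarks

**The hypothesis $\rho\ge3$ in Theorem 7 cannot be weakened to $\rho\ge2$.** Take the standard frame on $\mathbb Z_9^2$. For $j=0,1,2$, let $f_j$ be the top digit of $u+jv$. The columns are the functions $f_j+\alpha u_0+\beta v_0$. The sum $f_0+f_1+f_2$ depends only on $(u_0,v_0)$, and $(u_0,v_0,f_0,f_1)$ is a coordinate system on $A$. So exchanging $f_0$ and $f_1$ is an automorphism fixing $0$. It is trivial on $A/3A$ but not on $3A$, so it is not affine.

**Monomial equivalence.** For odd $p$, the definition in [6] also allows multiplying the $\mathbb F_p$-coordinates by nonzero scalars. Such an equivalence sends $\mathbf 1$ to a constant word, so all the scalars are equal. It still preserves shifts and quotients, and Steps 1 and 3 apply with $Lz$ a nonzero multiple of $z'$. So it is affine when both groups are large. Theorem D therefore holds unchanged for this wider notion.
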